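\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Outer Billiards and the Sharp Pinwheel Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Background}

Outer billiards goes back to B. H. Neumann [{\bf N}], and it became widely known through J. Moser's questions about stability [{\bf M}]. Let $P$ be a compact convex polygon. From a point $x\in\R^2-P$ there are two rays tangent to $P$. The one with $P$ on its right is the {\it forward ray}. If it meets $P$ in a single vertex $v$, the outer billiards map is $T(x)=2v-x$. Otherwise $T(x)$ is undefined. The square $\psi=T^2$ is a piecewise translation.

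Far from $P$, a $\psi$-orbit runs along a straight line until it falls into one of finitely many strips, and there it turns. This picture lies behind the theorem of Vivaldi-Shaidenko [{\bf VS}], Kolodziej [{\bf K}] and Gutkin-Simanyi [{\bf GS}] that quasirational polygons have only bounded orbits, and behind Culter's theorem on periodic orbits [{\bf T}]. See also [{\bf B}].

The {\it pinwheel map\/} applies the far-away recipe everywhere. Schwartz discovered that it keeps in step with outer billiards even close to $P$. He proved this first for special orbits on kites [{\bf S1}], and then, in his Pinwheel Theorem [{\bf S2}], for all polygons without parallel sides. He deduced a bijection between the unbounded orbits of the two systems. For the connection with polytope exchanges, see [{\bf S4}].

Three questions are raised in [{\bf S2}]. The first is whether parallel sides can be allowed; this is raised again in [{\bf S3}, \S 2.5]. The second is how many pinwheel steps one step of $\psi$ really requires. The third is whether the two systems have the same return map to a strip. We answer all three, and we extend the bijection from the unbounded orbits to all orbits.

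\subsection{The Main Result}

Let $P$ be any convex $n$-gon, with its edges oriented clockwise. List the edges as $e_1,\dots,e_n$ in the order in which a line, rotating counterclockwise through a half turn, becomes parallel to them. Two parallel edges are listed consecutively, in either order. Edge indices are read mod $n$.

Let $c_j$ be the vertex farthest from the line of $e_j$. This is ambiguous only for a parallel pair $e_j,e_{j+1}$. There we take $c_j$ to be the head of $e_{j+1}$ and $c_{j+1}$ to be the tail of $e_j$. Let $h_j$ be the affine function which is $0$ on $e_j$ and $1$ at $c_j$. Put
$$
\Sigma_j=\{0<h_j<2\};\qquad V_j=2\big(c_j-{\rm head}(e_j)\big);\qquad \rho_j(p)=2c_j-p.
$$
The reflection $\rho_j$ preserves the {\it pinwheel strip\/} $\Sigma_j$.

A {\it state\/} is a point of $\R^2_n=\R^2\times\Z/n$. The pinwheel map acts on states by
$$
\psi^*(p,j-1)=
\begin{cases}
(p,\,j) & \text{if } p\in\Sigma_j,\\
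(p+V_j,\,j-1) & \text{if } h_j(p)<0,\\
(p-V_j,\,j-1) & \text{if } h_j(p)>2.
\end{cases}
$$
We call the first kind of step a {\it shift\/} and the other two {\it moves}. When $P$ has no parallel sides, this is the map of [{\bf S2}].

Let $\pi:\R_n^2\to\R^2$ be the projection. A {\it section\/} $\iota$ selects one state over each point of $\R^2-P$. We consider two relations, each required at every $p$ where $\psi$ is defined, with an exponent $k=k(p)\geq1$:
\begin{align}
\iota(\psi(p))&=(\psi^*)^k(\iota(p)),\label{strong}\\
\psi(p)&=\pi\circ(\psi^*)^k(\iota(p)).\label{weak}
\end{align}
For polygons without parallel sides, the Pinwheel Theorem of [{\bf S2}] asserts Equation \ref{weak} with $k\le 3n$. Its proof gives Equation \ref{strong}, the relation that can be iterated, with $k\le 3n$. It also gives Equation \ref{weak} with $k\le 2n$. See [{\bf S2}, Corollary 2.5 and Theorem 2.4].

\begin{theorem}[Sharp Pinwheel]\label{main}
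Every convex $n$-gon has a section $\iota$ which satisfies Equation \ref{strong} with
$$k\le 3n-6.$$
The index of $\iota$ is constant on the pieces of a finite polygonal partition, and $\iota$ conjugates $\psi$ to the first return map of $\psi^*$ to the image of $\iota$.

For every $n\ge3$ there is a nonempty open set of convex $n$-gons, none having parallel sides, for which no section satisfies Equation \ref{strong} with $k\le 3n-7$.
\end{theorem}

So the factor $3$ in Schwartz's bound is correct, and the bound is too large by exactly $6$. We also find the best constant for the weaker relation.

\begin{theorem}\label{main2}
The least integer $\kappa(n)$ such that every convex $n$-gon has a section satisfying Equation \ref{weak} with $k\le\kappa(n)$ is
$$
\kappa(3)=1;\qquad \kappa(4)=5;\qquad
\kappa(n)=\begin{cases}2n-1& n\ge5\text{ odd},\\ 2n-2& n\ge 6\text{ even}.\end{cases}
$$
These values are attained by polygons without parallel sides.
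\end{theorem}

\noindent{\bf Remark:} In [{\bf S2}], $\psi$ is extended by the identity to the interior of $P$. There $\psi^*$ only shifts, so the two relations hold with $k=n$ and $k=1$ respectively. Neither bound is affected.

\subsection{Orbits and Corollaries}

Let $\widehat X=\bigcup_j\Sigma_j\times\{j\}$. The first return map $\widehat\psi$ of $\psi^*$ to $\widehat X$ sends $(p,j-1)$ to $(p',j)$, where $p'$ is the point of $\Sigma_j$ congruent to $p$ mod $V_j$. The {\it pinwheel return map\/} $\widehat\Psi$ is the action of $\widehat\psi^{\,n}$ on $\Sigma_1$.

Unless we say otherwise, an {\it orbit\/} is defined for all positive and negative times. Each interior point $y$ of $P$ gives two $\widehat\psi$-orbits, namely $\{(y,j)\}$ and $\{(\rho_j(y),j)\}$. We call them {\it trivial}. They turn out to be the only orbits which do not come from outer billiards.

\begin{theorem}\label{orbits}
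For every convex polygon there is a canonical bijection between the $\psi$-orbits in $\R^2-P$ and the nontrivial orbits of $\widehat\psi$, or equivalently of $\widehat\Psi$. The bijection and its inverse preserve periodicity, forward boundedness and backward boundedness.

If a $\psi$-orbit has least period $\ell$, and its $T$-trajectory makes $w$ turns around $P$ in $2\ell$ steps, then the corresponding $\widehat\Psi$-orbit has least period $2(\ell-w)$.
\end{theorem}

Let $\Psi$ be the first return map of $\psi$ to $\Sigma_1$. Schwartz suspected that the identity $\Psi=\widehat\Psi$ fails in general. In fact it fails for every polygon without parallel sides and every choice of strip. An exact identity does hold if one uses $T$ in place of $\psi$, and the half-width strip $M=\{0\le h_1\le1\}$ in place of $\Sigma_1$.

\begin{corollary}\label{return}
Let $P$ be any convex polygon. Every $T$-orbit visits $M$ at arbitrarily late times. The map $\widehat\Psi$ commutes with $\rho_1$. If $x$ lies on a $T$-orbit, $0<h_1(x)<1$, and $T^s(x)$ is the first return of $x$ to $M$, then
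$$\widehat\Psi(x)=\rho_1^{\,s}\,T^s(x).$$
If no other edge is parallel to $e_1$, then $\Psi\ne\widehat\Psi$ on a set of positive area.
\end{corollary}

Since Theorem \ref{orbits} has no exceptional region, it lets us carry orbits from the vicinity of $P$ out to infinity. Call two $\psi$-orbits {\it copies\/} of each other if their $\widehat\psi$-orbits have the form $(p_j,j)$ and $(p_j+\tau_j,j)$, with $\tau_{j+2n}=\tau_j$. Recall that $P$ is {\it quasirational\/} if the bounded sets among the $\Sigma_{j-1}\cap\Sigma_j$ have commensurable areas.

\begin{corollary}\label{copies}
For any convex polygon, every periodic $\psi$-orbit has a copy outside any given compact set. For a quasirational polygon, this holds for every $\psi$-orbit.
\end{corollary}

\subsection{Outline of the Paper}

In \S 2 we state three lemmas and deduce the first half of Theorem \ref{main}. We prove the lemmas in \S 3 and \S 4. In \S 5 we prove the second half of Theorem \ref{main}, and Theorem \ref{main2}. In \S 6 we prove Theorem \ref{orbits} and Corollary \ref{return}, and in \S 7 we prove Corollary \ref{copies}.

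Our proofs use no result of [{\bf S2}], but the spokes, and the idea of expanding a step of $\psi$ into a path of spokes, come from there. The observation that makes the argument short and general is this. Between $x$ and $\psi(x)$, the pinwheel orbit visits the points $\rho_j(T(x))$, and such a point lies in $\Sigma_j$ exactly when $T(x)$ does.

\section{The Proof in Outline}

\subsection{Signs, Blocks and Spokes}

Let $u(\theta)=(\cos\theta,\sin\theta)$. Choose nondecreasing angles $\theta_j$, $j\in\Z$, with $\theta_{j+n}=\theta_j+\pi$ and with $u(\theta_j)$ parallel to $e_j$. Call $j$ {\it positive}, and write $\epsilon_j=+$, if $e_j$ points along $u(\theta_j)$. Otherwise call $j$ {\it negative\/} and write $\epsilon_j=-$. Thus $\epsilon_{j+n}=-\epsilon_j$.

The positive indices list the edges in counterclockwise order around $P$. If $i'<i$ are consecutive positive indices, we call $\{i'+1,\dots,i\}$ a {\it block}. For $j$ in this block, let $v_j$ be the head of $e_i$, which is also the tail of $e_{i'}$. Any $n$ consecutive blocks contain $2n$ integers and account for each vertex once. The pair $S_j=\{v_j,v_{j+n}\}$ is the $j$th {\it spoke}. We will use three facts.

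\begin{itemize}
\item[(F1)] For $\theta\in[\theta_{j-1},\theta_j]$, the two support lines of $P$ with direction $u(\theta)$ pass through $v_j$ and $v_{j+n}$ respectively. The first has $P$ on its right.
\item[(F2)] If $j$ is negative then $c_j=v_j=v_{j+1}$. If $j$ is positive then $c_j=v_{j+n}=v_{j+n+1}$. In both cases
$$S_j=\{c_j,{\rm head}(e_j)\};\qquad S_{j+1}=\{c_j,{\rm tail}(e_j)\}.$$
\item[(F3)] A block has at most $n$ elements. If $|i-j|\le n$ and $v_i=v_j$, then $i$ and $j$ lie in the same block.
\end{itemize}

(F1) is convexity. It implies (F2) when the farthest vertex is unique. For a parallel pair $e_j,e_{j+1}$ we may assume that $j$ is positive and $j+1$ is negative. Then $v_{j+1}$ is the tail of $e_j$ and $v_{j+n+1}$ is the head of $e_{j+1}$, so (F2) agrees with our convention. (F3) holds because $v_j\neq v_{j+n}$, and blocks with the same vertex differ by multiples of $2n$. By (F2), each of $V_j$ and $V_{j+1}$ joins the two sides of $\Sigma_j$.

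A {\it leaf\/} is a block with one element. Put $L(j)=1$ if $\{j\}$ is a leaf, and $L(j)=0$ otherwise. Let $E$ be the number of leaves among $n$ consecutive blocks. The other blocks correspond to the maximal runs of negative signs. Hence each word $\epsilon_l\dots\epsilon_{l+n}$ has exactly $n-E$ sign changes, and this number is odd. If it were $1$, the edge vectors would all lie in a closed half plane. This is impossible, since they sum to zero and are not all parallel. So
\begin{equation}\label{three}
n-E\ge3.
\end{equation}

\subsection{The Turning Line}\label{turn}

Let $x_{i+1}=T(x_i)$ be a finite or infinite piece of a trajectory. Orient both tangent lines through $x_i$ so that $P$ is on the right. Let $\beta_i$ be the direction of the forward one and $\beta_{i-1}$ the direction of the other. These make sense even if $T(x_i)$ or $T^{-1}(x_i)$ is undefined. Choose the angles so that $0<\beta_{i-1}-\beta_i<\pi$, and put
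$$\phi_i=\beta_i+i\pi;\qquad I_i=[\phi_{i-1},\phi_i].$$
The interval $I_i$ has length less than $\pi$. A line through $x_i$ meets $P$ exactly when its direction lies in $I_i$ mod $\pi$. One can picture a line which turns about $x_i$, sweeps across $P$, and then takes $x_{i+1}$ as its new pivot.

Define integers $b_i$, $a_i$, $r_i$ by
$$
\theta_{b_i-1}<\beta_i\le\theta_{b_i};\qquad a_i=b_i+in;\qquad r_i=a_i-a_{i-1}=n-(b_{i-1}-b_i).
$$
Then $\theta_{a_i-1}<\phi_i\le\theta_{a_i}$. By (F1), $T(x_i)=2v_{b_i}-x_i$ whenever $T(x_i)$ is defined. The vertices $v_{b_{i-1}}$ and $v_{b_i}$ lie on different lines through $x_i$, so they are distinct. Therefore $b_{i-1}$ and $b_i$ lie in different blocks, and $0\le r_i\le n-1$.

\begin{lemma}\label{strip}
If $x_i=T(x_{i-1})$ and $a_{i-1}\le j<a_i$, then $0<h_j(x_i)\le1$.
\end{lemma}

\startproof
We have $\phi_{i-1}\le\theta_j<\phi_i$. So the line through $x_i$ parallel to $e_j$ meets $P$, and $0\le h_j(x_i)\le1$. If $h_j(x_i)=0$, this line is a support line containing $e_j$. Then $\theta_j=\phi_{i-1}$, and $T(x_{i-1})$ would be undefined.
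\endproof

For a point $x=x_0\notin P$, let $b(x)=b_0$, which is well defined mod $2n$. Let $r(x)=r_0$ if $T^{-1}(x)$ is defined, and $r(x)=0$ if not. Put $\iota_0(x)=(x,b(x)-1)$. The {\it resting states\/} over $x$ are
$$(x,\,b(x)-1-s);\qquad 0\le s\le r(x).$$
They are distinct. By Lemma \ref{strip}, $\psi^*$ carries the $s$th one to $\iota_0(x)$ by $s$ shifts.

\subsection{Three Lemmas}

Suppose that $x_1=T(x_0)$ and $x_2=T(x_1)$. Form the word
$$\eta=(-,\ \epsilon_{a_0},\dots,\epsilon_{a_1-1},\ +).$$
It has $r_1$ {\it inner letters}. Let $m$ be its number of sign changes, which is odd.

\begin{lemma}[Substitution]\label{sub}
The map $\psi^*$ carries $(x_0,a_0-1)$ to $(x_2,a_1-1)$ along a path of $r_1+m$ steps with the following properties.
\begin{enumerate}
\item As one reads $\eta$ from left to right, the path makes a move for each sign change and a shift for each inner letter.
\item The path lies over $x_2$ only after its last move.
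\item The path is at a resting state only at its beginning and its end.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{moves}
We have $m\le n-E-2+2L(b_0)+2L(b_1)$. Equality holds if $b_0$ and $b_1$ lie in adjacent blocks.
\end{lemma}

A {\it walk\/} is any sequence $b_0>b_1>\dots>b_{2N-1}$ of integers in distinct blocks, with $N\ge1$. It need not come from a trajectory. Its {\it slack\/} is
$$
\sigma(b_0,\dots,b_{2N-1})=n+(b_0-b_{2N-1})-N(4-E)-2\sum_iL(b_i).
$$

\begin{lemma}\label{walk}
Every walk has nonnegative slack.
\end{lemma}

\subsection{Building the Section}

Now we prove the first half of Theorem \ref{main}. The section $\iota_0$ satisfies Equation \ref{strong} with $k=r_1+m+r_2$, but this can exceed $3n-6$. We redistribute the shifts by the standard device of a shortest path potential.

Let $G(b)$ be the least slack of a walk starting at $b$. By Lemma \ref{walk} this is a nonnegative integer, and it depends only on $b$ mod $2n$. Define
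$$
\delta(x)=\min\{r(x),\,G(b(x))\};\qquad \iota(x)=(x,\ b(x)-1-\delta(x)).
$$
This is a resting state. Its index is constant on each cell of the arrangement formed by the lines $h_j=0$ and $h_j=1$.

Starting from $\iota(x_0)$, the pinwheel orbit makes $\delta(x_0)$ shifts, follows the path of Lemma \ref{sub}, and then reaches $\iota(x_2)$ by $r_2-\delta(x_2)$ shifts. So Equation \ref{strong} holds with
$$k=\delta(x_0)+(r_1+m)+r_2-\delta(x_2).$$
Lemma \ref{moves} says exactly that
\begin{equation}\label{est1}
r_1+m\le 3n-6-\sigma(b_0,b_1).
\end{equation}
The pair $(b_0,b_1)$ is a walk. It can also be placed in front of any walk starting at $b_2$, and then
$$\sigma(b_0,b_1,b_2,\dots)=\sigma(b_0,b_1)-r_2+\sigma(b_2,\dots).$$
Therefore
\begin{equation}\label{est2}
\delta(x_0)\le G(b_0)\le\sigma(b_0,b_1)+\min\{0,G(b_2)-r_2\}=\sigma(b_0,b_1)+\delta(x_2)-r_2.
\end{equation}
Adding Equations \ref{est1} and \ref{est2} gives $k\le 3n-6$.

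The image of $\iota$ consists of resting states, one over each point. The only resting states on the route just described are distinct states over $x_0$ and distinct states over $x_2$, by Statement 3 of Lemma \ref{sub}. Hence $k$ is the first return time to the image of $\iota$.

\section{Proof of the Substitution Lemma}

\subsection{The Path}

Write $y=x_1$, $a=a_0=b_0$ and $a'=a_1=b_1+n$. To the letters of $\eta$ we attach, in order, the vertices
$$
z_{a-1}=v_a;\qquad z_j=c_j\quad(a\le j<a');\qquad z_{a'}=v_{a'+n}=v_{b_1}.
$$
Then $x_0=2z_{a-1}-y$ and $x_2=2z_{a'}-y$. Let $a\le j\le a'$. By (F2), each of $z_{j-1}$ and $z_j$ equals $v_j$ if its letter is $-$, and equals $v_{j+n}$ if its letter is $+$. So both belong to $S_j$, and they differ exactly at a sign change of $\eta$.

Suppose the orbit has reached $(2z_{j-1}-y,\,j-1)$, with $a\le j<a'$. Lemma \ref{strip} gives $0<h_j(y)\le1$. If $z_{j-1}\ne z_j$, then $z_{j-1}$ is the head of $e_j$, and so
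$$h_j(2z_{j-1}-y)=-h_j(y)<0.$$
In this case $\psi^*$ adds $V_j$, which produces $2z_j-y$. In either case we are now over the point $2z_j-y=\rho_j(y)\in\Sigma_j$. The next step is a shift to $(2z_j-y,\,j)$.

By induction we reach $(2z-y,\,a'-1)$, where $z=z_{a'-1}$. Put $z'=z_{a'}$. If $z=z'$ we are done. Otherwise $z=v_{a'}$. Let $g$ be the affine function which is constant in the direction $\theta_{a'}$ and has $g(z)=1$ and $g(z')=0$. By (F1), $g$ increases to the left of $u(\theta_{a'})$. The vector $y-z'$ has direction $\phi_1\in(\theta_{a'-1},\theta_{a'}]$, so $g(y)\le0$.
\begin{itemize}
\item If $a'$ is positive, then $h_{a'}=1-g$ and $h_{a'}(2z-y)=g(y)-1<0$. So $\psi^*$ adds $V_{a'}=2(z'-z)$.
\item If $a'$ is negative, then $h_{a'}=g$. Here $g(y)\neq0$, since otherwise the forward ray of $y$ would contain $e_{a'}$. So $h_{a'}(2z-y)>2$, and $\psi^*$ subtracts $V_{a'}=2(z-z')$.
\end{itemize}
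Either way, one move takes us to $(x_2,a'-1)$. This proves Statement 1.

\subsection{Statement 2}

The path lies over $x_2$ when the current vertex is $v_{b_1}$. We know that $z_{a-1}=v_{b_0}\ne v_{b_1}$. Suppose that $c_j=v_{b_1}$ for some $j$ with $b_0\le j<b_1+n$.

If $j$ is negative, then $v_j=v_{b_1}$. By (F3), the integers $b_1<b_0\le j$ lie in one block, which is false. So $j$ is positive and $v_{j-n}=v_{b_1}$. By (F3), the integers $j-n,\dots,b_1$ lie in one block, so all but possibly the last are negative. Hence $j,\dots,a'-1$ are all positive, and $\eta$ has no further sign change.

\subsection{Statement 3}

Each state on the path has the form $(x,j-1)$, with
$$x=2z-y;\qquad z\in S_j;\qquad a\le j\le a'.$$
No state occurs twice, because $a'-a<n$. Suppose that $(x,j-1)$ is a resting state. Let $J=(\theta_{j-1},\theta_j]$ if this interval is nonempty, and $J=\{\theta_j\}$ otherwise.

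The angle $\min\{\theta_j,\phi_1\}$ belongs to $J\cap I_1$. So some line through $y$ with direction in $J$ meets $P$. Since $(x,j-1)$ is a resting state, the same reasoning applies to $x$, using the interval of directions attached to $x$.

For $\phi\in J$, let $g_\phi$ be the affine function which is constant in the direction $\phi$, vanishes at $z$, and equals $1$ at the other end of $S_j$. By (F1), $g_\phi\ge0$ on $P$. Thus $g_\phi(y)\ge0$ for some $\phi\in J$, and $g_\phi(y)=-g_\phi(x)\le0$ for some $\phi\in J$. By continuity, $g_\phi(y)=0$ for some $\phi\in J$.

The line through $y$ and $z$ is therefore a support line with direction $\phi$. It must be the line $x_ix_{i+1}$ for $i=0$ or $i=1$, so it meets $P$ only at $z$. This has two consequences. First, $x=x_{2i}$. Second, $\theta_{j-1}<\theta_j$, since otherwise both support lines in this direction would contain edges. As $\phi\equiv\phi_i$ mod $\pi$, we get $j\equiv a_i$ mod $n$, and hence $j=a_i$. So our state is the first or the last one on the path.

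\section{Two Counting Arguments}

\subsection{Proof of Lemma \ref{moves}}

Call $s$ a {\it descent\/} if $(\epsilon_{s-1},\epsilon_s)=(+,-)$. Thus $s$ is a descent exactly when it is the first element of a block which is not a leaf. Likewise, $s+n$ is a descent exactly when $s$ is the last element of such a block. We have $m=1+2d$, where $d$ counts the descents in the open interval $(b_0,b_1+n)$.

Since $b_0$ and $b_1$ are in different blocks, there is a positive index $l$ with $b_1\le l<b_0$. The word $\epsilon_l\dots\epsilon_{l+n}$ starts with $+$ and has $n-E$ sign changes. So there are $(n-E+1)/2$ descents in
$$(l,l+n]=(l,b_0]\ \cup\ (b_0,b_1+n)\ \cup\ [b_1+n,l+n].$$
The first interval on the right contains at least $1-L(b_0)$ descents, and the third contains at least $1-L(b_1)$. If $r_1>0$, the three intervals are disjoint, and the inequality follows. If $r_1=0$, then $m=1$, and the inequality follows from Equation \ref{three}.

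When the blocks are adjacent, the first and third intervals contain exactly $1-L(b_0)$ and $1-L(b_1)$ descents. This gives the reverse inequality, whether or not the intervals are disjoint.

\subsection{Proof of Lemma \ref{walk}}

Let $F=\min\{E,4\}$. By Equation \ref{three}, $E>0$ implies $n\ge4$. So in all cases
\begin{equation}\label{circuit}
nF/2-2E\ge0.
\end{equation}
Consider a string of $q\ge2$ consecutive blocks. Suppose that it contains $\Lambda$ leaves, and that its $q-2$ inner blocks have $D$ elements in all. Put
$$R=n+1+D-q(4-F)/2-2\Lambda.$$
Given a walk, take the string running from the block of $b_{2N-1}$ to the block of $b_0$. Then $2N\le q$, $\sum L(b_i)\le\Lambda$, and $b_0-b_{2N-1}\ge D+1$. So the slack is at least $R$. The slack is an integer, so it is enough to prove that $R\ge-1/2$ for every string.

Lengthening a string by $n$ blocks increases $R$ by $nF/2-2E\geq 0$. We may therefore assume that $q\le n+1$.

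Suppose first that $\Lambda>E$. Then $q=n+1$ and both end blocks are leaves. So $\Lambda=E+1$, $D=2n-1$ and $n\ge4$. By Equation \ref{circuit},
$$R=(n-4)+(n+1)F/2-2E\ge0.$$

Now suppose that $\Lambda\le E$, and let $\Lambda'$ be the number of inner leaves. Then $D\ge2(q-2)-\Lambda'$, and $\Lambda\le n-3$ by Equation \ref{three}. Hence
$$R\ \ge\ (n-3-\Lambda)+qF/2-\Lambda-\Lambda'\ \ge\ qF/2-\Lambda-\Lambda'.$$
If $F=4$, the right side is nonnegative. If $F=E$, we use $q\ge\Lambda'+2$ and $E\ge\Lambda\ge\Lambda'$ to get
$$R\ \ge\ (\Lambda')^2/2-\Lambda'\ \ge\ -1/2.$$

\section{Optimality}

\subsection{Close Points}\label{close}

A lower bound must deal with arbitrary sections, including ones that do not use resting states. We handle this by working with points at which the choice of section hardly matters.

Call $x$ {\it close\/} if $h_j(x)<0$ for one index $j$ mod $n$, and $x$ lies in all the other strips. Over a close point there is a single state $s(x)$ at which $\psi^*$ makes a move. Every state over $x$ reaches $s(x)$ by fewer than $n$ shifts. In particular, if $x_0$ is close, the path of Lemma \ref{sub} makes its first move at $s(x_0)$.

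\begin{lemma}\label{compare}
Let $x_0,\dots,x_{2N}$ be a piece of trajectory made of close points. Suppose that a section $\iota$ satisfies Equation \ref{strong} with exponent $k_i$ at $x_{2i}$, for $0\le i<N$. Let $k_i^0$ be the number $r_1+m+r_2$ computed with $x_{2i}$ as starting point. Then $\sum k_i\ge\sum k_i^0-2n$.
\end{lemma}

\startproof
Let $d_i\in[0,n-1]$ be the number of shifts from $\iota(x_{2i})$ to $s(x_{2i})$. Let $t_i$ be the first time at which the orbit of $s(x_{2i})$ hits $s(x_{2i+2})$. Then
$$k_i+d_{i+1}\ge d_i+t_i.$$
For the section $\iota_0$ with exponents $k_i^0$ this is an equality, by Statement 2 of Lemma \ref{sub}. Summing, we get $\sum k_i\ge\sum t_i-n$ and $\sum t_i\ge\sum k^0_i-n$.
\endproof

\subsection{Nearly Regular Polygons}

Here we prove the second half of Theorem \ref{main}. Let the points $x_i$ run clockwise through the vertices of a regular $n$-gon. Let $P_0$ be the polygon spanned by the midpoints of its sides. Then $\{x_i\}$ is a $T$-orbit for $P_0$, and it uses the vertices of $P_0$ one after another.

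Each edge line of $P_0$ strictly separates one of the $n$ points $x_i$ from the others, and each $x_i$ is cut off by exactly one edge line. If $h_j(x_i)\ge2$, then $h_j\le0$ at both $x_{i-1}$ and $x_{i+1}$, which is impossible. So all the $x_i$ are close.

Put $\nu=n+1$ and $N=n\nu$. For every $n$-gon $P$ near enough to $P_0$, the trajectory $x_0,\dots,x_{2N+1}$ of the same starting point still consists of close points, and still uses the vertices one after another. So $b_0,\dots,b_{2N}$ lie in consecutive blocks.

We can also arrange that $P$ has no parallel sides and $E\le1$. If $n$ is odd, the edge directions of $P_0$ interlace with their opposites. So the signs alternate and $E=0$. If $n$ is even, rotate the lines of $n/2$ consecutive edges of $P_0$ slightly counterclockwise. One period of the sign sequence then reads $(+-)^{n/2}(-+)^{n/2}$, so $E=1$. All these conditions on $P$ are open.

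The integers $b_0,\dots,b_{2N-1}$ pass through $2\nu$ full periods of blocks. Hence they include $2\nu E$ leaves, and $b_0-b_{2N}\le4N+n$. The equality case of Lemma \ref{moves} gives
\begin{align*}
\sum k_i^0&=2Nn-(b_0-b_{2N})+N(n-E-2)+4\nu E\\
&\ge N(3n-7)+\nu\big(n(1-E)+4E\big)-n\\
&\ge N(3n-7)+3\nu-n.
\end{align*}
By Lemma \ref{compare}, any section satisfying Equation \ref{strong} has $\sum k_i\ge N(3n-7)+3$. So some $k_i$ is at least $3n-6$. This completes the proof of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{main2}}

For the upper bound, let $\iota(x_0)$ be the state at which the path of Lemma \ref{sub} makes its first move. Where $\psi$ is undefined, choose $\iota$ arbitrarily. Equation \ref{weak} then holds with
\begin{equation}\label{core}
k=m+\#\{\text{letters of $\eta$ between its first and last sign changes}\}.
\end{equation}
We have $r_1\le n-1$, and $m\le r_1+1$ is odd. So $k\le2n-1$ for odd $n$ and $k\le2n-2$ for even $n$.

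If $n=3$, then $E=0$, and Lemma \ref{moves} gives $m=1$. So $k=1$. Suppose that $n=4$ and $k=6$. Then $r_1=3$, which means $b_0=b_1+1$, and the inner letters begin with $+$ and end with $-$. It follows that $b_1-1$, $b_1$ and $b_0$ are all positive. This gives two leaves, contradicting Equation \ref{three}. So $k\le5$ when $n=4$.

The lower bound is trivial for $n=3$. For $n\ge4$, put $\theta_j=\pi j/n$ and $\epsilon_0=+$, and let
$$
\epsilon_1\dots\epsilon_{n-1}=
\begin{cases}
{+}{-}{+} & n=4,\\
({+}{-})^{(n-1)/2} & n\ge5\text{ odd},\\
{+}({+}{-})^{(n-2)/2} & n\ge6\text{ even}.
\end{cases}
$$
Extend by $\epsilon_{j+n}=-\epsilon_j$. Any $n+1$ consecutive signs show at least three changes, so no run of equal signs is longer than $n-2$. Hence consecutive positive indices have angles less than $\pi$ apart. Some combination of the $n$ vectors $\epsilon_ju(\theta_j)$ with positive coefficients therefore vanishes. So there is a convex $n$-gon with these angles and signs, and it has no parallel sides.

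The vertex $v_1$ is the tail of $e_0$ and the head of $e_1$. Choose $\beta\in(\theta_0,\theta_1)$ and let $x_0=v_1-tu(\beta)$, with $t>0$ small. Then $h_1(x_0)<0$, while $h_0(x_0)$ is small and positive. All the other strips contain $v_1$. So $x_0$ is close.

We have $x_1=v_1+tu(\beta)$. The forward ray of $x_1$ passes through the head of $e_0$, with direction slightly less than $\theta_0$. Thus $b_0=1$ and $b_1=0$, and the inner letters of $\eta$ are $\epsilon_1,\dots,\epsilon_{n-1}$. Equation \ref{core} gives $5$, $2n-1$ and $2n-2$ in the three cases. By \S\ref{close}, the orbit of any state over $x_0$ joins the path of Lemma \ref{sub} by the time of its first move. By Statement 2 of that lemma, no section can do better than Equation \ref{core}.

\section{The Orbit Correspondence}

\subsection{Chains}

Let $\{x_i\}$ be a $T$-trajectory, continued as far as possible in both directions. We call it {\it complete\/} if it never stops. With $I_i$ as in \S\ref{turn}, define its {\it chain\/} by
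\begin{equation}\label{chain}
p_j=\rho_j^{\,i}(x_i)\qquad\text{whenever }\theta_j\in I_i.
\end{equation}
If $\theta_j$ lies in both $I_i$ and $I_{i+1}$, then the line $x_ix_{i+1}$ is parallel to $e_j$ and touches $P$ at a single vertex. This vertex is $c_j$, so $x_{i+1}=\rho_j(x_i)$ and the two definitions agree. The points $p_j$ are defined for an interval of integers $j$. Since $0\le h_j(x_i)\le1$, each $p_j$ lies in the closed strip $\overline\Sigma_j$.

\begin{lemma}\label{class}
If $p_{j-1}$ and $p_j$ are defined, they are congruent mod $V_j$. They are also congruent to $\rho_j^{\,i}(x_i)$ whenever $\phi_i\in[\theta_{j-1},\theta_j]$.
\end{lemma}

\startproof
The reflections in the two ends of $S_j$ differ by translation through $V_j$. So they induce the same involution $\rho$ of the cylinder $\R^2/\Z V_j$. By (F2), both $\rho_{j-1}$ and $\rho_j$ induce $\rho$. If $\phi_i\in[\theta_{j-1},\theta_j]$, then by (F1) the step from $x_i$ to $x_{i+1}$ is reflection in an end of $S_j$. Hence $\rho^i(x_i)$ is the same point of the cylinder for all $i$ such that $I_i$ meets $[\theta_{j-1},\theta_j]$.
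\endproof

\begin{lemma}\label{complete}
The trajectory is complete if and only if no $p_j$ lies on $\partial\Sigma_j$. In this case $p_j$ is defined for all $j\in\Z$, and $\{(p_j,j)\}$ is a nontrivial $\widehat\psi$-orbit.
\end{lemma}

\startproof
The trajectory stops at $x_i$, in one direction or the other, exactly when $x_i$ lies on the line of an edge. Equivalently, $h_j(x_i)=0$ for some $j$ with $\theta_j\in I_i$. This is the condition $p_j\in\partial\Sigma_j$.

Suppose the trajectory is complete. If $\phi_i$ stayed bounded as $i\to+\infty$ or as $i\to-\infty$, then $a_i$ would eventually equal a constant $a$. From then on the points $x_{2i}$ would form an arithmetic progression with difference $\pm V_a$. The directions of their tangent lines would tend to the direction of $V_a$. But these directions lie in $[\theta_{a-1},\theta_a]$, and by (F1) $V_a$ is transverse to every direction in this closed interval. So the intervals $I_i$ cover $\R$.

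By Lemma \ref{class}, the chain is a $\widehat\psi$-orbit. It is nontrivial because, in Equation \ref{chain}, $x_i\notin P$ and $h_j(x_i)\le1$.
\endproof

\subsection{Proof of Theorem \ref{orbits}}\label{bij}

To a $\psi$-orbit $\{x_{2i}\}$ we assign the chain of the trajectory $\{x_i\}$. A different starting point, or a different choice of angles, changes the indices $j$ by a multiple of $2n$. So the resulting $\widehat\psi$-orbit is well defined.

\medskip\noindent{\bf Injectivity:} Let $(p,j)$ be a state of a chain, and let $i$ be the largest index with $\theta_j\in I_i$. We claim that the state determines $x_i$ and the parity of $i$, and hence the $\psi$-orbit. If $h_j(p)<1$, then $i$ is even and $x_i=p$. If $h_j(p)>1$, then $i$ is odd and $x_i=\rho_j(p)$. If $h_j(p)=1$, then $\theta_j=\phi_{i-1}$ and $\{x_{i-1},x_i\}=\{p,\rho_j(p)\}$. Here $x_i$ is whichever of the two points is the $T$-image of the other, and $i$ is even exactly when $x_i=p$.

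\medskip\noindent{\bf Surjectivity:} Let $\{(q_j,j)\}$ be a nontrivial $\widehat\psi$-orbit. A point of $\Sigma_j$ is the only point of $\overline\Sigma_j$ in its class mod $V_j$, and also in its class mod $V_{j+1}$. So any sequence $p_j\in\overline\Sigma_j$ with $p_j\equiv p_{j-1}$ mod $V_j$, which agrees with $q_j$ once, agrees with it wherever defined.

Write $q_0=\rho_0^{\,i}(y)$, with $i\in\{0,1\}$ and $0<h_0(y)\le1$. If $y\in P$, apply the last remark to $p_j=\rho_j^{\,i}(y)$. We find that $h_j(y)>0$ for all $j$, so that the orbit is trivial. Therefore $y\notin P$. Consider the trajectory with $x_i=y$. The interval $I_i$ contains $\theta_0$ mod $\pi$, so the chain contains the state $(q_0,0)$. By the same remark, the chain is part of the given orbit and so avoids the boundaries of the strips. By Lemma \ref{complete}, the trajectory is complete and its chain is the given orbit.

\medskip\noindent{\bf Periods:} If the $\psi$-orbit has least period $\ell$, then $\beta_{i+2\ell}=\beta_i-2\pi w$, and so
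$$I_{i+2\ell}=I_i+2(\ell-w)\pi.$$
Hence $p_{j+2(\ell-w)n}=p_j$. Conversely, suppose that $p_{j+sn}=p_j$ with $s\ge1$. The injectivity argument gives indices $i<i'$ of equal parity with $x_i=x_{i'}$, $\theta_j\in I_i$ and $\theta_j+s\pi\in I_{i'}$. So the $\psi$-orbit is periodic, and $i'-i$ is a multiple of $2\ell$. Since $I_i$ is shorter than $\pi$, the displayed equation shows that $s$ is a multiple of $2(\ell-w)$.

\medskip\noindent{\bf Boundedness:} Each of the congruent points in Lemma \ref{class} is within a bounded distance of a line through the origin with direction in $[\theta_{j-1},\theta_j]$. These lines are uniformly transverse to $V_j$. Hence the quantities
\begin{equation}\label{size}
1+|p_{j-1}|,\qquad 1+|p_j|,\qquad 1+|x_i|\quad(\text{for }\phi_i\in[\theta_{j-1},\theta_j])
\end{equation}
agree up to factors depending only on $P$. So, in either time direction, the orbits of $\psi$, $\widehat\psi$ and $\widehat\Psi$ are bounded together. This completes the proof.

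\medskip\noindent{\bf Remark:} In [{\bf S3}, \S 2.2], the $2n$ strips of a full turn are listed so that two parallel edges come in opposite orders in the two half turns. The passage from $p_{j-1}$ to $p_j$ involves only the orders chosen at the angles $\theta_{j-1}$ and $\theta_j$. So Lemmas \ref{class} and \ref{complete}, and the arguments for surjectivity and boundedness, apply to that convention too. That version of the pinwheel map therefore has unbounded orbits exactly when outer billiards does, as expected in [{\bf S3}].

\subsection{Proof of Corollary \ref{return}}

We have $x_i\in M$ exactly when $I_i$ contains $\theta_1$ mod $\pi$. Since the intervals $I_i$ cover $\R$, this happens for arbitrarily large $i$. The map $(p,j)\mapsto(\rho_j(p),j)$ commutes with $\widehat\psi$, because $\rho_{j-1}$ and $\rho_j$ agree on $\R^2/\Z V_j$. So $\widehat\Psi$ commutes with $\rho_1$.

Let $x=x_0$, and choose $j\equiv1$ mod $n$ with $\theta_j$ in the interior of $I_0$. The first return time $s$ is the first index with $\theta_j+\pi\in I_s$. By Equation \ref{chain},
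$$\widehat\Psi(x)=p_{j+n}=\rho_1^{\,s}(x_s).$$

Finally, suppose that $c_1$ is the only vertex with $h_1=1$. Consider the points $x$ in the interior of $\rho_1(P)$ such that $h_1(x)>2h_1(v)$ for all vertices $v\ne c_1$. They form a nonempty open set, on which $\widehat\Psi$ is the identity. Apart from those on countably many lines, they have complete trajectories. Let $x=x_0$ be such a point. The line through $x$ and $c_1$ meets the interior of $P$, so neither tangent line from $x$ touches $P$ at $c_1$. Hence $h_1<0$ at both $T(x)$ and $T^{-1}(x)$.

Choose $i\ge2$ with $0<h_1(x_i)\le1$. If $i$ is even, then $x_i\in\Sigma_1-\{x\}$. Suppose that $i$ is odd. One of the two tangent lines from $x_i$ touches $P$ at a vertex $v$ with $h_1(v)\ge h_1(x_i)$. The point $2v-x_i=x_{i\pm1}$ then lies in $\Sigma_1$. It is not $x$, because $h_1$ is negative at both neighbors of $x$. In either case the forward $\psi$-orbit of $x$ meets $\Sigma_1-\{x\}$. So $\Psi(x)\ne x=\widehat\Psi(x)$.

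\section{Copies at Infinity}

Here we prove Corollary \ref{copies}. The approximation step is the one used for Culter's theorem in [{\bf T}], where in effect it is applied to a trivial orbit. Theorem \ref{orbits} lets us apply it to the others.

Let $\omega_j$ be the width of $\Sigma_j$, and put $W_j=-u(\theta_j)/\omega_j$. By (F1), $\det(u(\theta),v_j-v_{j+n})$ is the width of $P$ across the direction $\theta$, for $\theta\in[\theta_{j-1},\theta_j]$. So $\det(W_{j-1},V_j)=\det(W_j,V_j)=\pm1$. It follows that
$$
W_j-W_{j-1}=\lambda_jV_j;\qquad
|\lambda_j|=|\det(W_{j-1},W_j)|=\frac1{{\rm area}(\Sigma_{j-1}\cap\Sigma_j)}.
$$
Here $\lambda_j=0$ for parallel strips, and $\lambda_{j+n}=-\lambda_j$.

Let $\varepsilon\in(0,1/2)$. By Dirichlet's approximation theorem there are arbitrarily large $t$ such that each $t\lambda_j$ is within $\varepsilon$ of an integer $N_j$. Define
$$\tau_0=tW_0;\qquad\tau_j-\tau_{j-1}=N_jV_j.$$
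Since $N_{j+n}=-N_j$, the sequence $\tau_j$ has period $2n$. Also $|\tau_j-tW_j|\le C\varepsilon$, where $C$ depends only on $P$. If $P$ is quasirational, there are arbitrarily large $t$ for which $\tau_j=tW_j$ exactly.

Let $\{p_j\}$ be the chain of the given orbit. Translation by $tW_j$ preserves $h_j$. If the orbit is periodic, the numbers $h_j(p_j)$ stay away from $0$ and $2$, so $p_j+\tau_j\in\Sigma_j$ for all $j$ once $\varepsilon$ is small. In the quasirational case this holds for every orbit. In both cases $\{(p_j+\tau_j,j)\}$ is a $\widehat\psi$-orbit.

It remains to see that the whole of this orbit is far away. When $\theta_j\in I_i$, the ray from $x_i$ in the direction $\theta_j-i\pi$ meets $P$. So the ray from $p_j$ in the direction $\theta_j$ meets $P\cup\rho_j(P)$, and $p_j\cdot u(\theta_j)$ is bounded above independently of $j$. Hence $(p_j+\tau_j)\cdot u(\theta_j)\to-\infty$ as $t\to\infty$, uniformly in $j$. For large $t$ the new orbit is nontrivial, so by Theorem \ref{orbits} it comes from a $\psi$-orbit. By the comparison in Equation \ref{size}, this $\psi$-orbit avoids the given compact set when $t$ is large enough.

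\section{References}

\noindent[{\bf B}] N. Bedaride, {\it A characterization of quasi-rational polygons}, arXiv:1012.1495.

\medskip\noindent[{\bf GS}] E. Gutkin and N. Simanyi, {\it Dual polygonal billiards and necklace dynamics}, Comm. Math. Phys. {\bf 143} (1992), 431--449.

\medskip\noindent[{\bf K}] R. Kolodziej, {\it The antibilliard outside a polygon}, Bull. Polish Acad. Sci. Math. {\bf 37} (1989), 163--168.

\medskip\noindent[{\bf M}] J. Moser, {\it Is the solar system stable?}, Math. Intelligencer {\bf 1} (1978), 65--71.

\medskip\noindent[{\bf N}] B. H. Neumann, {\it Sharing ham and eggs}, Iota, Manchester University (1959).

\medskip\noindent[{\bf S1}] R. E. Schwartz, {\it Outer Billiards on Kites}, Annals of Mathematics Studies {\bf 171}, Princeton University Press (2009).

\medskip\noindent[{\bf S2}] R. E. Schwartz, {\it Outer billiards and the pinwheel map}, J. Mod. Dyn. {\bf 5} (2011), 255--283. Statements are quoted from arXiv:1004.3025.

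\medskip\noindent[{\bf S3}] R. E. Schwartz, {\it Outer billiards, arithmetic graphs, and the octagon}, arXiv:1006.2782.

\medskip\noindent[{\bf S4}] R. E. Schwartz, {\it Outer billiards, quarter turn compositions, and polytope exchange transformations}, preprint.

\medskip\noindent[{\bf T}] S. Tabachnikov, {\it A proof of Culter's theorem on the existence of periodic orbits in polygonal outer billiards}, arXiv:0706.1003.

\medskip\noindent[{\bf VS}] F. Vivaldi and A. Shaidenko, {\it Global stability of a class of discontinuous dual billiards}, Comm. Math. Phys. {\bf 110} (1987), 625--640.

\end{document}
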